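\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\We}{\mathrm{We}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Negative energy modes and resonant instability of hollow vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional linear stability of thin hollow vortex rings in the free boundary Euler equations, with no cutoff for the core. We treat Weber numbers above three, outside a discrete set, and the classical ring without surface tension. The Hamiltonian increases with the mode number, so that surface tension confines negative energies to long wavelengths. We prove that the rings are exponentially unstable in an infinite sequence of windows of the aspect ratio $\eps$. The peak growth rate is $\gamma\eps^2\ln(1/\eps)$ to leading order, with $\gamma$ given in closed form. For finite Weber number, the fraction of unstable rings among those thinner than $\eps$ is $w\eps\ln(1/\eps)+O(\eps)$, with $w$ also explicit. Most thin rings in this range are thus dynamically stable, although all are energetically unstable.
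\end{abstract}
\maketitle

\section{Introduction}

The vibrations of vortex rings have been studied since the work of Kelvin and J.~J. Thomson \cite{Kelvin}. For the hollow ring of Hicks \cite{Hicks}, Pocklington \cite{Pocklington} found real periods to the order in the core size which he retained. Fischer and Schopohl \cite{FS} followed the bending waves down to the core scale, using the Biot-Savart law with a geometrical cutoff. In their model the excitation energy becomes negative at wavelengths below about six core diameters, and they proposed energetical rather than dynamical stability as the relevant criterion. A cutoff, however, does not represent the motion of the core at these wavelengths \cite{WBT}, and the question remains how a true hollow ring behaves.

Several ingredients of an answer exist. The spectrum of a straight hollow column is classical \cite{Kelvin,Ponstein}. For cores filled with vorticity, formal expansions show that pairs of waves are destabilized by strain \cite{MSTW,WT} and by curvature \cite{FH}. Chang and Llewellyn Smith \cite{CLS} extended these expansions to a density contrast and surface tension, for the curvature of a ring and for a column in an imposed strain. Meyer and Seis \cite{MS} proved that thin stationary hollow rings exist, and Aiki and Higaki \cite{AH} proved energetical stability of the circle in the local induction approximation. We know of no earlier proof of a growing mode on an exact thin hollow ring, nor of a stability result covering all its wavelengths when its energy is indefinite.

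We shall establish both. Let the core have cross section $\pi a^2$, with centroid at distance $R$ from the axis. With circulation $\Gamma$, density $\rho_0$ and surface tension $\sigma$, the parameters are
\begin{equation}
\eps=\frac aR,\qquad \lambda=\eps^2\ln\frac1\eps,\qquad
\We=\frac1S=\frac{\rho_0\Gamma^2}{4\pi^2\sigma a}.
\end{equation}
We consider $3<\We\le\infty$, apart from a discrete set of finite values, and obtain three results.
\begin{enumerate}
\item For finite $\We$, negative energies occur for mode numbers \emph{below} a critical one, and not above it. This reverses the order found with the cutoff.
\item The ring is exponentially unstable when $R/a$ is close to a large integer multiple of a constant $1/\kappa_*$. This includes the ring of Hicks and Pocklington, for which the peak growth rate is asymptotic to $0.44\,\Gamma\ln(R/a)/(2\pi R^2)$.
\item For finite $\We$ these windows contain, to leading order in measure, all the unstable rings. The unstable fraction tends to zero.
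\end{enumerate}
The resonance mechanism is that of Refs.~\cite{MSTW,WT,CLS}. What is new is its proof and closed form for the exact hollow ring, and the control of all other modes.

Section \ref{modes} derives the stationary ring and its oscillation modes with error bounds. Section \ref{ham} treats the sign of the Hamiltonian, Section \ref{res} the resonance, and Section \ref{frac} the fraction of unstable rings.

\section{Derivation of the oscillation modes}\label{modes}

We use units in which $a=\rho_0=\Gamma/2\pi=1$. Throughout, $0\le S<1/3$ is fixed, $\We$ is not an integer, and $\eps$ is sufficiently small. Constants may depend on $S$.

\subsection{Stationary ring}

In a meridional plane write $r=1/\eps+x$, $(x,y)=\varrho(\cos\theta,\sin\theta)$ and $h=1+\eps x$, with $\theta$ increasing along the flow. The surface is $\varrho=1+f(\theta)$, with $f$ even. It has line element $\ell\,d\theta$, normal $\nu$ pointing into the fluid, meridional curvature $k_1$, and second curvature $k_2=\eps\nu_x/h$. The surface speed $q(\theta)$ in the rest frame obeys Bernoulli's law,
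\begin{equation}\label{bern}
\tfrac12q^2-S(k_1+k_2)=c_0 .
\end{equation}
The flow is that of a vortex sheet of strength $q$, and the surface is a streamline of the rest frame if \cite{Saffman}
\begin{equation}\label{stream}
\big\langle\sqrt{hh'}\,Q_{1/2}(1+s/2)\big\rangle=c_1+c_2\,(x+\tfrac12\eps x^2),\qquad s=\frac{\eps^2d^2}{hh'} .
\end{equation}
Here primes denote the source point, $d$ is its distance from $(x,y)$, and $\langle\cdot\rangle=\oint(\cdot)\,q'\ell'\,d\theta'/2\pi$. The circulation requires $\langle1\rangle=1$.

We need the solution to order $\lambda$. Following Ref.~\cite{MS} we use the implicit function theorem, but we treat $\lambda$ as an independent parameter. The Legendre function has the form
\[
Q_{1/2}(1+s/2)=A_0(s)-\tfrac12[1+sA_1(s)]\ln s,
\]
with $A_0,A_1$ analytic at zero and $A_1(0)=3/16$. Further,
\[
\sqrt h=1+\tfrac12\eps(x+\tfrac12\eps x^2)+\eps^2Y(\eps,x),\qquad Y(0,x)=-\tfrac38x^2 .
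\]
In the term $\ln(1/\eps)\sqrt h\,\langle\sqrt{h'}\rangle$, everything except $Y$ can therefore be absorbed in $c_1$ and $c_2$. Equation (\ref{stream}) becomes
\begin{equation}\label{stream2}
\Big\langle\sqrt{hh'}\Big[A_0-(1+sA_1)\ln\frac d{\sqrt{hh'}}\Big]\Big\rangle
+\lambda\Big[Y\big\langle\sqrt{h'}\big\rangle+\Big\langle\frac{d^2A_1}{\sqrt{hh'}}\Big\rangle\Big]
=c_1+c_2(x+\tfrac12\eps x^2).
\end{equation}

Take even $q\in C^{3,\alpha}$ and $f\in C^{5,\alpha}$, or $f\in C^{4,\alpha}$ if $S=0$. Read (\ref{bern}) in $C^{3,\alpha}$ and (\ref{stream2}) in $C^{4,\alpha}$. The trace of the logarithmic single layer potential is an analytic $C^{4,\alpha}$-valued function of the $C^{4,\alpha}$ curve and the $C^{3,\alpha}$ density \cite{Lanza}. The remaining factors are convergent power series in the coordinates, so both equations are smooth in $(\eps,\lambda,f,q)$.

At $\eps=\lambda=0$ they are solved by $f=0$, $q=1$. Their linearizations on the harmonic $\cos m\theta$, $m\ge1$, are
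\begin{equation}\label{lin}
q_m-S(m^2-1)f_m,\qquad \frac{q_m+f_m}{2m}-\frac{f_m}2 .
\end{equation}
The determinant is proportional to $(m-1)[1-S(m+1)]$, which is nonzero for $m\ge2$. The harmonics $m=0,1$ are determined by the prescribed area, centroid and circulation together with the free constants $c_0,c_1,c_2$. Since the Hilbert transform is bounded on H\"older spaces, the linearization is an isomorphism. There is thus a locally unique solution, smooth in $(\eps,\lambda)$.

The $\eps$ derivative of the equations contains only $m=0,1$. It leaves $f$ unchanged and adds $S\cos\theta$ to $q$. The $\lambda$ derivative of (\ref{stream2}) is $-\frac3{16}\cos2\theta$ plus a constant, so that (\ref{lin}) gives $q_2-f_2=3/4$ and $q_2=3Sf_2$ per unit $\lambda$. Restoring $\lambda=\eps^2\ln(1/\eps)$, we have
\begin{equation}\label{shape}
f=\lambda F+O(\eps^2),\qquad q=1+\eps S\cos\theta+3S\lambda F+O(\eps^2),\qquad
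F=f_2\cos2\theta,\quad f_2=-\frac{3}{4(1-3S)},
\end{equation}
with errors in the above norms.

\subsection{Action principle}

Consider irrotational perturbations at fixed circulation and cavity volume, proportional to $e^{in\phi}$ around the axis. It suffices to take $n\ge0$, and we put $\kappa=n\eps$. Let $\eta$ be the normal displacement, and $-\psi$ the surface value of the perturbation potential. With $U$ the stationary surface velocity, the kinematic condition and Bernoulli's law linearize to
\begin{equation}\label{euler}
\partial_t\eta+\operatorname{div}(\eta U)=-\partial_\nu\varphi,\qquad
\partial_t\psi+U\cdot\nabla\psi=-k_1q^2\eta+S(\Delta+k_1^2+k_2^2)\eta .
\end{equation}
Here $\varphi$ is the decaying harmonic extension of $\psi$, the operators $\operatorname{div}$, $\nabla$ and $\Delta$ act along the surface, and $k_1q^2$ is the normal pressure gradient.

As usual for a free surface \cite{Zakharov}, the displaced volume density $\xi=h\ell\eta$ is conjugate to $\psi$. Put $\psi=i\chi$, $u=(\xi,\chi)$, and let $(\cdot,\cdot)$ be the scalar product with measure $d\theta/2\pi$. Equations (\ref{euler}) follow from the action $\int dt\,\{\operatorname{Re}(\psi,\partial_t\xi)-\frac12\cH_n\}$, with the rest frame Hamiltonian
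\begin{align}
\cH_n[u]&=\cB_n[\xi]+\cN_n[\chi]-2\operatorname{Re}(\xi,T\chi),\qquad T=-i\frac q\ell\,\partial_\theta,\label{H}\\
\cB_n[\xi]&=\oint\Big\{\Big[k_1q^2-S(k_1^2+k_2^2)+\frac{S\kappa^2}{h^2}\Big]|\eta|^2+\frac S{\ell^2}|\partial_\theta\eta|^2\Big\}\frac{h\ell\,d\theta}{2\pi},\label{B}\\
\cN_n[\chi]&=\min E[\varphi],\qquad E[\varphi]=\int\Big(|\nabla\varphi|^2+\frac{\kappa^2}{h^2}|\varphi|^2\Big)\frac{h\,dx\,dy}{2\pi}.\label{N}
\end{align}
The minimum is over decaying functions in the fluid with surface value $\chi$. A mode $e^{-i\omega t}u$ satisfies
\begin{equation}\label{pencil}
(\cH_n-\omega J)u=0,\qquad J[u]=-2\operatorname{Re}(\xi,\chi).
\end{equation}
These Hermitian forms are bounded on $X=H^1\times H^{1/2}$ for $S>0$, and on $X=H^{1/2}\times H^{1/2}$ for $S=0$. We identify them with operators $X\to X^*$; all norms of forms refer to this space.

For $n=0$ the cavity pressure adjusts to keep the volume fixed. Equation (\ref{pencil}) is then posed for $\oint\xi\,d\theta=0$ and $\chi$ modulo constants, with $\cN_0$ minimized over the constant.

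We call the ring \emph{dynamically stable} if all eigenfrequencies are real, for every $n$. They are symmetric under $\omega\to\bar\omega$ and $\omega\to-\bar\omega$. Pairing (\ref{pencil}) with $u$ shows that
\begin{equation}\label{null}
\cH_n[u]=J[u]=0\qquad\text{if }\omega\text{ is not real.}
\end{equation}

\subsection{The spectrum}\label{spec}

For the straight column, $\eps=0$ at fixed $\kappa$, the harmonics $e^{im\theta}$ decouple. The Hamiltonian $\cH^0(\kappa)$ has the blocks
\[
\begin{pmatrix}B_m&-m\\-m&G_m\end{pmatrix},\qquad
B_m=1+S(m^2+\kappa^2-1),\qquad G_m=-\frac{\kappa K_m'(\kappa)}{K_m(\kappa)},
\]
where $K_m$ is the modified Bessel function. This gives the known branches \cite{Kelvin,Ponstein}
\begin{equation}\label{branches}
\omega_m^\pm=m\pm\Omega_m,\qquad\Omega_m=\sqrt{B_mG_m},\qquad
e_m^\pm=\frac{(\sqrt{G_m},\,\mp\sqrt{B_m})}{\sqrt{2\Omega_m}}\,e^{im\theta}.
\end{equation}
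The $e_m^\pm$ are mutually $J$-orthogonal, with $J[e_m^\pm]=\pm1$ and energy $\pm\omega_m^\pm$.

The minimum property (\ref{N}) gives $G_m(0)=|m|$ and $\partial_\kappa G_m>0$, hence also $\partial_\kappa\Omega_m>0$, for $\kappa>0$. Bessel's equation reads $\kappa\partial_\kappa G_m=G_m^2-m^2-\kappa^2$, and $G_m=|m|+\kappa K_{|m|-1}/K_{|m|}$. Therefore, for $\kappa>0$,
\begin{equation}\label{Gbounds}
G_m>\sqrt{m^2+\kappa^2},\qquad G_m<|m|+\kappa\quad(m\ne0).
\end{equation}
In particular $\Omega_m>1$ for $m\neq0$. The frequency $\Omega_1-1$ of the slow bending wave increases for all $\kappa$, and never returns to zero.

\emph{Finite wavenumbers.} Uniformly for $\kappa$ in a compact interval $[\delta,K]\subset(0,\infty)$,
\begin{equation}\label{exp}
\cH_n=\cH^0(\kappa)+\eps V_1(\kappa)+\lambda V_2(\kappa)+O(\eps^2),
\end{equation}
where $V_j$ is smooth in $\kappa$ and connects $m$ only with $m\pm j$. The form $V_2$ is that of a straight column with the deformation (\ref{shape}).

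For $\cB_n$ and $T$ this is immediate from (\ref{shape}). For $\cN_n$, map the fluid to $\varrho>1$ by a radial shift proportional to $f$ and supported in $\varrho<2$. In $\varrho<1/(2\eps)$, the coefficients of $E$ then differ from those of the column by $\eps$ times a first harmonic, $\lambda$ times a second harmonic, and $O(\eps^2\varrho^2)$.

Let $\varphi_0$ be the column's extension of $\chi$, cut off smoothly between $\varrho=1/(4\eps)$ and $1/(2\eps)$. By (\ref{Gbounds}), $K_m(\kappa\varrho)/K_m(\kappa)\le e^{-\kappa(\varrho-1)}$ for every $m$. The energy of the extension beyond radius $\varrho$ is thus $O(\varrho e^{-2\kappa\varrho})\|\chi\|^2$, and $E[\varphi_0]$ has an expansion of the form (\ref{exp}). Finally,
\[
E[\varphi_0]-\cN_n[\chi]=\sup_g\frac{|E(g,\varphi_0)|^2}{E[g]}=O(\eps^2)\|\chi\|^2,
\]
where $g$ vanishes on the surface. The estimate holds because the column's form annihilates such $g$, up to the exponentially small effect of the cutoff. This proves (\ref{exp}).

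\emph{Long waves.} As $\eps$ and $\kappa$ both tend to zero, at any relative rate and including $n=0$,
\begin{equation}\label{long}
[1-o(1)]\sum_m|m||\chi_m|^2\le\cN_n[\chi]\le[1+o(1)]\sum_m|m||\chi_m|^2+o(1)|\chi_0|^2 .
\end{equation}
Indeed, on a fixed annulus $1<\varrho<e^b$ the coefficients of $E$ converge uniformly to those of the plane Dirichlet integral. Discarding the exterior of the annulus gives a lower bound with symbol $|m|\tanh(b|m|)$. Setting $\varphi=0$ there gives an upper bound with symbol $|m|\coth(b|m|)$, or $1/b$ for $m=0$. Letting $b\to\infty$ gives (\ref{long}). It follows that $\cH_n\to\cH^0(0)$ in norm.

\emph{Reduction to a matrix.} For large $|m|$ and bounded $\kappa,\omega$, the blocks of $\cH^0-\omega J$ are uniformly invertible in the norm of $X$. Away from the branches (\ref{branches}), the ring therefore has no eigenfrequency with $\kappa$ and $\omega$ bounded.

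Near a point $(\kappa_0,\omega_0)$ on the branches, let $Z=Z_+\oplus Z_-$ be spanned by the $e_m^\pm$ whose branches pass through it. On the $J$-orthogonal complement of $Z$ the operator in (\ref{pencil}) is invertible. Eliminating that component, which is $O(\eps)$ times the component $z\in Z$, leaves $M(\omega)z=0$ with
\begin{equation}\label{M}
M(\omega)=\operatorname{diag}[\pm(\omega_m^\pm-\omega)]+(\eps V_1+\lambda V_2)|_Z+O(\eps^2).
\end{equation}
The remainder is analytic in a fixed disc about $\omega_0$, and Hermitian for real $\omega$. For $\kappa_0=0$ and $\omega_0\neq0$ the same holds with all corrections replaced by $o(1)$.

By (\ref{null}), a nonreal frequency requires
\begin{equation}\label{balance}
|z_+|^2-|z_-|^2=o(1)|z|^2 .
\end{equation}
It can thus arise only where a branch $\omega_m^-$ crosses a branch $\omega_{m'}^+$, which is Krein's condition \cite{MacKay}:
\begin{equation}\label{cross}
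m-m'=\Omega_m+\Omega_{m'} .
\end{equation}

\section{Hamiltonian}\label{ham}

In this section we omit the volume constraint, which concerns only $n=0$. The mode number enters (\ref{H}) only through the terms $\kappa^2/h^2$ in (\ref{B}) and (\ref{N}), whose coefficients are non-negative. Hence, for a hollow ring of any thickness,
\begin{equation}\label{mono}
\cH_0\le\cH_1\le\cH_2\le\cdots .
\end{equation}
Shortening the wavelength around the ring cannot create a negative direction of the energy.

Let $S>0$. The block $m$ of the column is positive definite exactly when $\Omega_m>|m|$. For $|m|\le1$ this holds at every $\kappa>0$. For $|m|\ge2$ we have
\begin{equation}\label{sign}
\Omega_m^2(0)-m^2=|m|\,(|m|-1)\,[S(|m|+1)-1],
\end{equation}
which is negative for $|m|<\We-1$. Each of these finitely many blocks becomes positive at a single wavenumber; let $\kappa_c$ be the largest of them. Since $\partial_\kappa\Omega_m>0$, the lowest eigenvalue of $\cH^0(\kappa)$ crosses zero at $\kappa_c$ with positive slope. By (\ref{exp}) the ring shifts this crossing by $O(\eps)$, and (\ref{mono}) determines the sign for all other $n$.

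For $S=0$, take $\chi=e^{im\theta}$ and $\xi=\beta m\chi$, with a small fixed $\beta>0$. Since $\cN_n[\chi]=O(m)$, the cross term makes $\cH_n$ negative for large $m$. We have shown:

\medskip\noindent\textbf{Result 1.} \emph{For finite noninteger $\We>3$ and small $\eps$, there is $n_c=\kappa_c/\eps+O(1)$ such that $\cH_n$ takes negative values for $n\le n_c$, and is non-negative for $n>n_c$. For $\We=\infty$ it takes negative values for every $n$.}
\medskip

Perturbations with $n\ge2$ leave the volume, impulse and angular impulse unchanged to first order, so these constraints do not remove the negative directions. The column modes responsible have $|m|\ge2$: they are deformations of the cross section, which a filament does not possess.

We shall also need to count the negative directions for $S>0$. Let $N_-$ be the number of integers $m$ with $2\le|m|<\We-1$. We claim that, for small $\eps$,
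\begin{equation}\label{index}
\operatorname{ind}\cH_n\le N_-\qquad(n\ge1),
\end{equation}
where ind is the largest dimension of a subspace on which the form is negative definite.

Minimizing over $\chi$ gives $\operatorname{ind}\cH_n=\operatorname{ind}\cQ_n$, where $\cQ_n=\cB_n-T\cN_n^{-1}T^*$. This form increases with $n$, and it decouples the functions even and odd in $\theta$. Because $T^*\xi$ has zero mean, (\ref{long}) shows that $\cQ_0$ and $\cQ_1$ converge in norm on $H^1$, as $\eps\to0$, to the form with symbol $B_m(0)-|m|$. In each parity class, this limit has $N_-/2$ negative eigenvalues and a simple zero eigenvalue at $|m|=1$. The rest of its spectrum is positive and bounded away from zero.

The sign of the one small eigenvalue is fixed by symmetry. Translation along the axis is an exact stationary solution of (\ref{euler}), with $n=0$ and odd $\xi=h\ell\nu_y$. Translation across the axis is one with $n=1$ and even $\xi=h\ell\nu_x$. The small eigenvalue is therefore exactly zero for the odd part of $\cQ_0$ and for the even part of $\cQ_1$. Both parts have index $N_-/2$, and monotonicity in $n$ gives (\ref{index}).

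\section{Resonant instability}\label{res}

\subsection{Crossings}

For $\kappa>0$, Eq.~(\ref{cross}) has no solution with $m-m'\le1$, because $\Omega_m>1$ for $m\ne0$. The curvature term $V_1$, which destabilizes filled cores \cite{FH}, thus finds no resonant pair. For the same reason, $m-m'=2$ is possible only for $(m,m')=(2,0)$ and its mirror image $(0,-2)$. The condition is then
\begin{equation}\label{kstar}
\Omega_0(\kappa_*)+\Omega_2(\kappa_*)=2 .
\end{equation}
The left side increases without bound from $\sqrt{2(1+3S)}$. There is a root precisely when $\We>3$, and it is unique. We write $\omega_*=\Omega_0(\kappa_*)$.

Let $\cE$ be the set of finite $\We>3$ at which either
\begin{itemize}
\item[(i)] Eq.~(\ref{cross}) holds at $\kappa=0$ for a pair with $\max(|m|,|m'|)\ge2$, or
\item[(ii)] a third branch passes through $(\kappa_*,\omega_*)$.
\end{itemize}
By (\ref{sign}), case (i) with $m'=0$ includes the integers.

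The set $\cE$ has finitely many points in each compact part of $(3,\infty)$. On such a part only finitely many branches matter, since $\Omega_m$ grows like $|m|^{3/2}$. In case (i) each pair contributes at most one value, as the right side of (\ref{cross}) increases strictly with $S$. In case (ii), the difference $\omega_m^\pm(\kappa_*)-\omega_*$ is analytic in $S\in[0,1/3)$, so it suffices that it be nonzero at $S=0$.

At $S=0$, Eqs.~(\ref{Gbounds}) and (\ref{kstar}) give $\sqrt{\kappa_*}<\omega_*<2-\sqrt2$, and thus $\kappa_*<0.35$. The other branches then satisfy
\begin{gather*}
\omega_m^+>2\quad(m\ge1),\qquad \omega_{-1}^+<\kappa_*/2<\omega_*,\qquad \omega_m^+<0\quad(m\le-2),\\
\omega_m^-<0\quad(m\le1),\qquad\omega_m^->m-\sqrt{m+0.35}>1\quad(m\ge3).
\end{gather*}
None equals $\omega_*$. This also shows that case (ii) does not occur for $\We=\infty$.

\subsection{Growth rate}

Let $\We\notin\cE$, so that $Z$ is spanned by $e_0^+$ and $e_2^-$. On this space $V_1$ vanishes and $V_2$ is purely off-diagonal. The terms of order $\lambda$ in $\ell$, $k_1$ and $q/\ell$ are $F$, $3F$ and $-(1-3S)F$. With primes now denoting $\partial_\theta$, the three contributions to $V_2$ are
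\begin{align}
\delta\cB[\xi]&=\oint\Big\{(2+S-S\kappa^2)F|\xi|^2-SF|\xi'|^2-2S\operatorname{Re}\big[\bar\xi'(F\xi)'\big]\Big\}\frac{d\theta}{2\pi},\nonumber\\
\delta\cN[\chi]&=\oint F\,\big\{|\partial_\varrho\varphi|^2-|\chi'|^2-\kappa^2|\chi|^2\big\}\frac{d\theta}{2\pi},\label{V2}\\
\delta T&=i(1-3S)F\,\partial_\theta .\nonumber
\end{align}
The second line is Hadamard's variation of the column's energy. Removing a layer of thickness $F$ contributes $-F(|\nabla\varphi|^2+\kappa^2|\varphi|^2)$, and restoring the boundary value contributes $2F|\partial_\varrho\varphi|^2$.

The matrix elements of (\ref{V2}) between $1$ and $e^{2i\theta}$ are $f_2/2$ times, respectively,
\[
2-3S-S\kappa^2,\qquad G_0G_2-\kappa^2,\qquad -2(1-3S).
\]
The term in which $\delta T$ acts on the constant vanishes. Inserting (\ref{branches}), we find
\[
(e_0^+,V_2e_2^-)=\frac{f_2}{4\sqrt{\Omega_0\Omega_2}}\Big[(2-3S-S\kappa^2)\sqrt{G_0G_2}-(G_0G_2-\kappa^2)\sqrt{B_0B_2}+2(1-3S)\sqrt{G_0B_2}\Big].
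\]
At $\kappa=\kappa_*$ this equals $-\gamma$, where, with $p=\Omega_0\Omega_2$,
\begin{equation}\label{gamma}
\gamma=\frac{3}{16(1-3S)}\sqrt{\frac p{B_0B_2}}\,
\Big[\,2-3S-p+\kappa_*^2\Big(\frac{B_0B_2}p-S\Big)+\frac{2(1-3S)B_2}{\Omega_2}\Big].
\end{equation}
By (\ref{kstar}), $p\le1$. Also $B_0B_2\ge(1-S)(1+3S)\ge1$. Each of the three groups in the bracket is therefore positive, and $\gamma>0$ for all $0\le S<1/3$.

As a check on (\ref{V2}), the same calculation for $e_{-1}^+$ and $e_1^-$ at $\kappa=0$ gives $(1-3S)f_2/2=-3/8$, independently of $S$. This is correct, since a rectilinear vortex leaves the stagnation point of the strain $-\frac3{16}\lambda\varrho^2\cos2\theta$ at the rate $3\lambda/8$.

Define
\begin{equation}\label{w}
w=\frac{2\gamma}{\partial_\kappa(\Omega_0+\Omega_2)|_{\kappa_*}},\qquad
\tau=\frac{n\eps-\kappa_*}{w\lambda},\qquad
\omega=\tfrac12(\omega_0^++\omega_2^-)+\lambda\zeta .
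\end{equation}
For bounded $\tau$ and $\zeta$, Eq.~(\ref{M}) gives
\begin{equation}\label{det}
-\lambda^{-2}\det M=\zeta^2+\gamma^2(1-\tau^2)+O(\eps^2/\lambda),
\end{equation}
and $\eps^2/\lambda=1/\ln(1/\eps)\to0$. By Rouch\'e's theorem there are two zeros in a large fixed disc. Their sum and product are real, because $\det M$ is real for real $\zeta$. Expressed by contour integrals, they differ from $0$ and $\gamma^2(1-\tau^2)$ by $O(\eps^2/\lambda)$. For a suitable constant $C$, the zeros are thus nonreal if $|\tau|\le1-C\eps^2/\lambda$, and real if $|\tau|\ge1+C\eps^2/\lambda$.

No other nonreal frequency occurs near $(\kappa_*,\omega_*)$. By (\ref{balance}), both components of its vector $z$ would be comparable to $|z|$. The two rows of (\ref{M}) then place $\omega$ within $O(\lambda)$ of both $\omega_0^+$ and $\omega_2^-$, so that $\tau$ and $\zeta$ are bounded.

\medskip\noindent\textbf{Result 2.} \emph{Let $3<\We\le\infty$ and $\We\notin\cE$. There is a constant $C$ such that, for small $\eps$, the ring has an exponentially growing mode of mode number $n$ whenever $|n\eps-\kappa_*|\le w\lambda-C\eps^2$. Its frequency satisfies}
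\begin{equation}\label{growth}
\operatorname{Re}\omega=\omega_*+O(\lambda),\qquad
(\operatorname{Im}\omega)^2=\gamma^2\lambda^2(1-\tau^2)+O(\eps^2\lambda).
\end{equation}
\emph{In particular, the ring with $\eps=\kappa_*/n$ is unstable for every large $n$, with growth rate $\gamma\lambda+O(\eps^2)$.}
\medskip

Without surface tension, the small-argument series of $K_0$ and $K_1$ give
\[
\kappa_*\simeq0.062,\qquad\omega_*\simeq0.585,\qquad\gamma\simeq0.44,\qquad w\simeq0.56 .
\]
The unstable wavelength is about fifty core diameters. The mode combines a pulsation of the core area with an elliptical deformation of negative energy.

\section{Fraction of unstable rings}\label{frac}

We now take $\We$ finite and not in $\cE$, and examine every mode number.

\emph{Short waves.} Fix $K>\max(\kappa_c,\kappa_*)$. By Result 1, $\cH_n\ge0$ for $\kappa\ge K$. A nonreal frequency would then give $\cH_nu=0$ by (\ref{null}), hence $Ju=0$ and $u=0$. These modes are stable.

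\emph{A bound on the frequency.} For $\kappa\le K$, the blocks of the column with large $|m|$ are uniformly positive in the norm of $X$. Therefore
\[
\cH_n[u]\ge c\|u\|_X^2-C\|Ju\|_{X^*}^2
\]
with $c>0$, for the column and, by (\ref{exp}) and (\ref{long}), for the ring. For nonreal $\omega$, Eqs.~(\ref{null}) and (\ref{pencil}) give $\|u\|_X\le C'\|Ju\|_{X^*}\le C''\|u\|_X/|\omega|$. Nonreal frequencies are thus uniformly bounded, and finitely many of the reductions of Section \ref{spec} cover them.

\emph{Long waves with $n\ge1$.} Let $\kappa\le\delta$, with $\delta$ small. We use a counting argument of the Hamiltonian-Krein type \cite{KKS}. At $\kappa=0$ the column has $N_-$ modes of negative energy, namely $e_m^-$ and $e_{-m}^+$ with $2\le m<\We-1$. Their frequencies are nonzero. Since case (i) is excluded, the space $Z$ at each of these frequencies has a single sign of $J$, and consists of such modes only.

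There, $\pm M(\omega)=(\omega-\omega_0)I+o(1)$, and by Cauchy's estimate its derivative is $I+o(1)$. Each eigenvalue of this Hermitian matrix crosses zero once. The ring therefore has $\dim Z$ independent modes of real frequency near $\omega_0$. They lie close to $Z$, so the energy is negative on each eigenspace. Modes of distinct real frequencies are orthogonal for both $J$ and $\cH_n$. Altogether they span a space $W$ of dimension $N_-$ on which $\cH_n$ is negative definite.

By (\ref{index}), $\cH_n\ge0$ on the $\cH_n$-orthogonal complement of $W$. A mode $u$ of nonreal frequency lies in this complement, and has $\cH_n[u]=0$. The Cauchy-Schwarz inequality gives $\cH_nu=0$, so again $u=0$. These modes are stable.

\emph{Axisymmetric waves.} For $n=0$ the volume constraint removes the block $m=0$ from the limit problem. Nonzero frequencies of the column have a single sign of $J$, and remain real by (\ref{balance}). At zero frequency the reduction applies with $Z$ spanned by $e_1^-$ and $e_{-1}^+$, and $\det M$ has exactly two small zeros. One is the axial translation, $\omega=0$. The other must be real, since nonreal zeros come in conjugate pairs.

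\emph{Intermediate waves.} For $\delta\le\kappa\le K$, Eq.~(\ref{cross}) has finitely many solutions. Those at $(\kappa_*,\pm\omega_*)$ were treated in Section \ref{res}. At every other one, all pairs of branches of opposite sign have $m-m'\ge3$. Neither $V_1$ nor $V_2$ then connects $Z_+$ with $Z_-$, and (\ref{M}) reads
\[
(D_\pm-\omega)z_\pm=O(\eps^2)|z|,\qquad
D_\pm=\operatorname{diag}(\omega_m^\pm)\pm(\eps V_1+\lambda V_2)|_{Z_\pm}.
\]
The matrices $D_\pm$ are Hermitian. By (\ref{balance}), a nonreal $\omega$ lies within $O(\eps^2)$ of an eigenvalue of each. In particular, $\operatorname{Im}\omega=O(\eps^2)$.

At fixed $n$,
\[
\frac{dD_\pm}{d\eps}=\pm n\operatorname{diag}(\partial_\kappa\Omega_m)+O(1).
\]
The ordered eigenvalues of $D_+$ thus increase, and those of $D_-$ decrease, at a rate of at least $cn$. As $\eps$ is comparable to $1/n$, they come within $O(\eps^2)$ of each other only on a set of $\eps$ of measure $O(n^{-3})$. The same bound holds for the edges $\big||n\eps-\kappa_*|-w\lambda\big|\le C\eps^2$ of the main windows. Summed over $n\ge\delta/\eps_0$, these sets have measure $O(\eps_0^2)$ in $(0,\eps_0)$.

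The main windows $|n\eps-\kappa_*|<w\lambda$ are disjoint for large $n$. Their total length in $(0,\eps_0)$ is
\[
\sum_{n>\kappa_*/\eps_0}\frac{2w\kappa_*^2}{n^3}\ln\frac n{\kappa_*}+O(\eps_0^2)
=w\,\eps_0^2\ln\frac1{\eps_0}+O(\eps_0^2).
\]
We conclude:

\medskip\noindent\textbf{Result 3.} \emph{Let $3<\We<\infty$ and $\We\notin\cE$. Outside a set of aspect ratios whose measure in $(0,\eps_0)$ is $O(\eps_0^2)$, a thin ring is dynamically unstable if and only if $|n\eps-\kappa_*|<w\lambda$ for some integer $n$. Consequently,}
\begin{equation}
\frac{\big|\{\eps<\eps_0:\ \text{the ring is dynamically unstable}\}\big|}{\eps_0}
=w\,\eps_0\ln\frac1{\eps_0}+O(\eps_0).
\end{equation}
\emph{For every small $\eps$, all growth rates are at most $\gamma\lambda+O(\eps^2)$.}

\section{Conclusion}

For a hollow core with a free surface, the energy of a perturbation of given cross-sectional form increases with its mode number. Negative energies exist for $\We>3$, but they belong to deformations of the cross section, and surface tension removes them at short wavelengths. They produce exponential growth through a resonance with the pulsation of the core, driven by the ring's own strain. At finite Weber number this affects a vanishing fraction of thin rings. The energetical and dynamical criteria compared in Ref.~\cite{FS} thus give opposite answers for most of these rings.

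Our results concern the linearized, inviscid problem with irrotational perturbations. Dynamical stability here means the absence of exponentially growing eigenmodes; nonlinear interactions or dissipation may still release the negative energy. Without surface tension we have proved Results 1 and 2, but not Result 3. In that case Eq.~(\ref{cross}) has infinitely many solutions, some of them at $\kappa=0$, and the measure of the unstable set remains to be determined.

\end{document}
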